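\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dimH}{\dim_{\mathcal H}}

\title[Infinite Non-Conformal Systems: A Short Proof]{A Short Proof of the Conditional Variational Principle for Infinite Non-Conformal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
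We give a short proof of Reeve's formula for the Hausdorff dimension of the level sets of countably many Birkhoff averages on an infinite, non-linear Lalley--Gatzouras system. The upper bound comes from one inequality for partition sums along the horizontal fibres, and the lower bound from the strong law of large numbers. The potentials need not be bounded on either side.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite or countable family of uniform contractions, together with its limit set $\Lambda$. A basic question is whether the Hausdorff dimension of $\Lambda$, or of a subset on which certain Birkhoff averages are prescribed, can be recovered from invariant measures. For infinite conformal systems, the dimension of $\Lambda$ was found by Mauldin and Urba\'nski \cite{MU}. Level sets for interval maps with infinitely many branches were treated by Iommi and Jordan \cite{IJ} and by Fan, Jordan, Liao and Rams \cite{FJLR}.

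For non-conformal systems the subject begins with the carpets of Bedford \cite{Bed} and McMullen \cite{McM}, which were generalised by Lalley and Gatzouras \cite{LG}, Bara\'nski \cite{Bar} and Luzia \cite{Luz}. Birkhoff spectra were computed on Bedford--McMullen carpets by Barral, Mensi and Feng \cite{BM,BF}, and on Lalley--Gatzouras carpets by Reeve \cite{R1}. In \cite{R} Reeve went on to introduce INC systems, which may be both infinite and non-linear, and proved a conditional variational principle for countably many potentials. K\"aenm\"aki and Reeve \cite{KR} have a counterpart for typical infinite affine systems.

\begin{example}[{cf.\ \cite[Example 1]{R}}]\label{example}
For any non-empty $\D\subseteq\{2,3,\dots\}\times\{0,1\}$, the maps
\[
(x,y)\mapsto\Big(\frac1{a+x},\frac{y+b}2\Big),\qquad (a,b)\in\D,
\]
form an INC system. Its limit set couples the continued fraction digits of $x$ with the binary digits of $y$.
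\end{example}

Our purpose is to give a short proof of the main theorem of \cite{R}. The original proof is the only earlier one we know of. Its upper bound is first established for locally constant potentials, by sorting points according to digit frequencies and rearranging words row by row, and is then extended by successive approximations. Its lower bound uses ergodic approximation, a conditional Shannon--McMillan--Breiman theorem, Egorov's theorem, return time estimates that keep points away from the edges of cylinders, and Marstrand's slicing lemma. We need none of these steps. The only substantial results we quote are the textbook properties of entropy and Kolmogorov's strong law of large numbers.

\section{Notation and statement of results}

Write $I:=[0,1]$. For a word $w=w_1\cdots w_n$ we put $|w|:=n$ and $f_w:=f_{w_1}\circ\cdots\circ f_{w_n}$, and we let $[w]$ be the cylinder of sequences beginning with $w$. The first $n$ letters of a word or sequence $\omega$ are denoted by $\omega|n$. The notation $x_n\sim y_n$ means $x_n/y_n\to1$. The following definitions are those of \cite{R}.

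\begin{defn}[Interval Systems]
A finite or countable family $\{f_j:j\in\B\}$ of $C^1$ maps $I\to I$ with non-vanishing derivatives is an interval system if the following hold.
\begin{enumerate}
\item[(UCC)] For some $\xi\in(0,1)$ and $N\in\N$, $\sup|f_w'|\le\xi^{|w|}$ whenever $|w|\ge N$.
\item[(OIC)] The intervals $f_j((0,1))$ are pairwise disjoint.
\item[(TDP)] For some real numbers $\rho_n\to0$, $\sup|f'_w|\le e^{n\rho_n}\inf|f_w'|$ for all $n$ and all $w\in\B^n$.
\end{enumerate}
\end{defn}

\begin{defn}[INC Systems]
Let $\{g_i:i\in\A\}$ be a finite interval system. For each $i\in\A$ let $\{f_{ij}:j\in\B_i\}$ be an interval system with $\sup|f_{ij}'|\le\inf|g_i'|$ for all $j$. The associated INC system consists of the maps
\[
(x,y)\mapsto(f_{ij}(x),g_i(y)),\qquad (i,j)\in\D:=\{(i,j):i\in\A,\ j\in\B_i\}.
\]
\end{defn}

Let $\Sigma:=\D^\N$ and $\Sigma_v:=\A^\N$, with shifts $\sigma$ and $\sigma_v$. Let $\pi$ act on words and sequences by replacing each letter $(i,j)$ with $i$. From now on $\xi$ and $N$ are the constants in (UCC) for $\{g_i\}$, and $c:=-\log\xi$. For words $w$ over $\D$ and $u$ over $\A$, let $a_w$ and $b_u$ be the lengths of $f_w(I)$ and $g_u(I)$. Both equal $1$ for the empty word. The chain rule gives $\sup|f_w'|\le\inf|g'_{\pi w}|$, so
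\begin{equation}\label{dom}
0<a_w\le b_{\pi w},\qquad\text{and}\qquad b_u\le\xi^{|u|}\ \text{ if }|u|\ge N.
\end{equation}
For $\omega\in\Sigma$ let $\Pi(\omega)=(\Pi_1\omega,\Pi_2\omega)$ be the point common to the rectangles $f_{\omega|n}(I)\times g_{\pi\omega|n}(I)$. Put $\Lambda:=\Pi(\Sigma)$, and $\Lambda_\F:=\Pi(\F^\N)$ for $\F\subseteq\D$.

A \emph{potential} is a Borel function $\varphi:\Sigma\to\R$. We write $S_n\varphi:=\sum_{l=0}^{n-1}\varphi\circ\sigma^l$ and $A_n\varphi:=S_n\varphi/n$, and we let $\var_n\varphi$ be the supremum of $|\varphi(\omega)-\varphi(\omega')|$ over pairs with $\omega|n=\omega'|n$. The potentials
\[
\chi(\omega):=-\log|f'_{\omega_1}(\Pi_1\sigma\omega)|,\qquad
\psi(\omega):=-\log|g'_{\pi\omega_1}(\Pi_2\sigma\omega)|
\]
satisfy $S_n\chi\ge S_n\psi\ge cn$ for $n\ge N$, and $\psi$ is bounded.

Let $\M^*$ be the set of compactly supported $\sigma$-invariant Borel probability measures on $\Sigma$, and let $\E^*$ be the set of ergodic ones. By invariance, each $\mu\in\M^*$ is carried by $\F^\N$ for some finite $\F\subseteq\D$. For such $\mu$ put
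\[
h_1(\mu):=h_\mu(\sigma)-h_{\mu\circ\pi^{-1}}(\sigma_v),\qquad h_2(\mu):=h_{\mu\circ\pi^{-1}}(\sigma_v),
\]
\[
D_1(\mu):=\frac{h_1(\mu)}{\int\chi\,d\mu},\qquad D_2(\mu):=\frac{h_2(\mu)}{\int\psi\,d\mu},\qquad D(\mu):=D_1(\mu)+D_2(\mu).
\]
Both denominators lie in $[c,\infty)$. The Abramov--Rokhlin formula (see \cite{LW}) states that $h_1(\mu)=h_\mu(\sigma|\pi^{-1}\mathscr A)$, where $\mathscr A$ is the Borel sigma algebra of $\Sigma_v$. Thus $D$ is the quantity used in \cite{R}. We adopt the convention $\dimH\emptyset=\sup\emptyset=-\infty$.

\begin{theorem}[Reeve]\label{attractor}
Every INC system satisfies
\[
\dimH\Lambda=\sup_{\mu\in\E^*}D(\mu)=\sup_{\mu\in\M^*}D(\mu)=\sup_{\F\subseteq\D\text{ finite}}\dimH\Lambda_\F .
\]
\end{theorem}

\begin{defn}[Tempered Potentials]
A potential $\varphi$ is tempered if $\var_n(A_n\varphi)\to0$.
\end{defn}

Take tempered potentials $\varphi=(\varphi_k)_{k\in\N}$ and values $\alpha=(\alpha_k)_{k\in\N}$ in $[-\infty,+\infty]$. The level sets are
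\[
E_\varphi(\alpha):=\{\omega\in\Sigma:A_n\varphi_k(\omega)\to\alpha_k\text{ for every }k\},\qquad J_\varphi(\alpha):=\Pi(E_\varphi(\alpha)).
\]
Let $B_m(\beta):=(\beta-\frac1m,\beta+\frac1m)$ for real $\beta$, and let $B_m(+\infty):=(m,\infty)$ and $B_m(-\infty):=(-\infty,-m)$. Set
\[
\M_m:=\Big\{\mu\in\M^*:\int\varphi_k\,d\mu\in B_m(\alpha_k)\text{ for all }k\le m\Big\},\qquad \E_m:=\M_m\cap\E^*.
\]
The integrals are finite by Lemma \ref{distortion}(ii) below. The main theorem is the following.

\begin{theorem}[Reeve]\label{main}
For every INC system, every sequence $\varphi$ of tempered potentials and every $\alpha\in[-\infty,+\infty]^\N$,
\[
\dimH J_\varphi(\alpha)=\lim_{m\to\infty}\sup_{\mu\in\E_m}D(\mu)=\lim_{m\to\infty}\sup_{\mu\in\M_m}D(\mu).
\]
\end{theorem}

In \cite[Theorem 2]{R} each $\varphi_k$ is also assumed to be bounded above or below. We do not need this, so the potential $(-1)^b\log a$ in Example \ref{example}, for instance, is allowed.

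Taking $\varphi_k=0$ and $\alpha_k=0$ gives the first two equalities of Theorem \ref{attractor}. The third follows by applying them to finite subsystems, since every $\mu\in\M^*$ is carried by one. The remaining theorem of \cite{R} follows, as it does there, by a convexity argument of Iommi and Jordan \cite{IJ}.

\begin{theorem}[Reeve]\label{one}
Let $\varphi\ge0$ be a single tempered potential. Suppose $\alpha$ lies strictly between the infimum and the supremum of $\int\varphi\,d\mu$ over all invariant probability measures. Then
\[
\dimH J_\varphi(\alpha)=\sup\Big\{D(\mu):\mu\in\M^*,\ \int\varphi\,d\mu=\alpha\Big\}.
\]
\end{theorem}

\begin{proof}
Theorem \ref{main} gives the inequality $\ge$. For the converse, note that some invariant measure has integral greater than some $\beta>\alpha$. Hence for each $n$ there is $\omega$ with $A_n\varphi(\omega)>\beta$. If $n$ is large, the periodic orbit obtained by repeating $\omega|n$ carries a measure $\mu_+\in\M^*$ with $\int\varphi\,d\mu_+>\alpha$. Likewise there is $\mu_-\in\M^*$ with $\int\varphi\,d\mu_-<\alpha$.

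By Theorem \ref{main} there are $\mu_m\in\M^*$ with $\int\varphi\,d\mu_m\to\alpha$ and $D(\mu_m)\to\dimH J_\varphi(\alpha)$. For suitable signs and weights $\eta_m\to0$, the measures $\mu_m':=(1-\eta_m)\mu_m+\eta_m\mu_\pm$ give $\varphi$ the integral $\alpha$. Since $h_1,h_2$ are affine and non-negative, and the denominators in $D$ are at least $c$, we have $D(\mu_m')\ge(1-O(\eta_m))D(\mu_m)$.
\end{proof}

It remains to prove Theorem \ref{main}. After two preliminary lemmas in Section \ref{prelim}, we prove the upper bound in Section \ref{upper}. We sort points by the exponent $t$ at which the partition sums along their horizontal fibre cease to be eventually greater than $1$. Just above $t$ these sums are small infinitely often, which gives good horizontal covers. At $t$ they are large at \emph{every} late time, which restricts the vertical words at whatever scale those covers require. This is the mechanism behind Tricot's inequality $\dimH(X\times Y)\le\dimH X+\dim_{\mathcal P}Y$ \cite{Tri}, and using it in place of digit frequencies is our main simplification. The other ingredients are known. Approximate squares and the selection of favourable scales go back to \cite{Bed,McM,LG}. Measures which weight first a row and then a letter within it appear in \cite{LG,Luz,R}, fibrewise partition sums in \cite{LW,BF,Tsu}, and Bernoulli measures on words with prescribed averages in \cite{JJOP,FJLR,R}.

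The lower bound is proved in Section \ref{lower}. Like Reeve, who follows Gelfert and Rams \cite{GR}, we concatenate measures. However, we use independent blocks of lengths $1,2,3,\dots$ whose laws change slowly, in the spirit of the Moran constructions of Fan, Feng and Wu \cite{FFW}. Each block is then negligible, and the law of large numbers replaces the ergodic theorems. That law is applied to inhomogeneous product measures on self-affine sponges by Das and Simmons \cite{DS}; see also \cite{BB}. The final count of intervals is the classical one from Billingsley's lemma \cite{Bil}, which is also used in \cite{FJLR}.

\section{Preliminary lemmas}\label{prelim}

Call two words \emph{incomparable} if neither is a prefix of the other. All our interval maps are strictly monotone, so applying (OIC) at the first disagreement gives the following separation property.
\begin{enumerate}
\item[(S)] If $u,u'$ are incomparable, then $g_u(I)$ and $g_{u'}(I)$ have disjoint interiors. If $w,w'$ are incomparable and $\pi w,\pi w'$ are prefixes of a common sequence, then $f_w(I)$ and $f_{w'}(I)$ have disjoint interiors.
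\end{enumerate}

\begin{lemma}[Distortion]\label{distortion}\leavevmode
\begin{enumerate}
\item[(i)] As $n\to\infty$, uniformly in $\omega\in\Sigma$,
\[
-\log a_{\omega|n}\sim S_n\chi(\omega),\qquad-\log b_{\pi\omega|n}\sim S_n\psi(\omega).
\]
\item[(ii)] If $\theta$ is $\chi$, $\psi$ or a tempered potential, there is $q=q(\theta)$ such that $\theta$ is bounded on each cylinder of length $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\ell_d:=-\log|f_d'|$ for $d\in\D$. By (TDP) with $n=1$ and the finiteness of $\A$, the oscillation of every $\ell_d$ is at most some constant $C$. Hence $\ell_d\ge-\log a_d-C\ge-C$. Fix $\epsilon>0$. As $\sum_da_d\le\#\A$, all but finitely many $d$ satisfy $\min\ell_d\ge C/\epsilon$. The remaining $\ell_d$ are uniformly continuous, so there is $M\ge N$ such that
\[
|\ell_d(x)-\ell_d(y)|\le\epsilon\,(\ell_d(x)+C+1)\qquad\text{for all }d\in\D\text{ and }|x-y|\le\xi^M.
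\]
By the mean value theorem and the chain rule,
\[
S_n\chi(\omega)=\sum_{l=1}^n\ell_{\omega_l}(x_l),\qquad-\log a_{\omega|n}=\sum_{l=1}^n\ell_{\omega_l}(y_l),
\]
for some $x_l,y_l\in f_{\omega_{l+1}\cdots\omega_n}(I)$. When $l\le n-M$, \eqref{dom} gives $|x_l-y_l|\le\xi^M$. So the two sums differ by at most $\epsilon(S_n\chi(\omega)+(C+1)n)+CM$. Since $S_n\chi\ge cn$ for $n\ge N$ and $\epsilon$ is arbitrary, the first claim follows. The same argument applies to the maps $g_i$.

(ii) For $\chi$ and $\psi$ take $q=1$. If $\theta$ is tempered, the identity $\theta=S_q\theta-(S_{q-1}\theta)\circ\sigma$ gives $\var_q\theta\le\var_q(S_q\theta)+\var_{q-1}(S_{q-1}\theta)$, which is finite for large $q$.
\end{proof}

We write $H(\cdot)$ and $H(\cdot\,|\,\cdot)$ for the Shannon entropy and conditional entropy of random variables. The next lemma is standard, and the properties of entropy used in its proof can be found in \cite[Chapters 4 and 8]{Wal}.

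\begin{lemma}[Measures and Random Words]\label{entropy}\leavevmode
\begin{enumerate}
\item[(i)] If $\omega$ has law $\mu\in\M^*$ and $W=\omega|n$, then $H(W|\pi W)\ge nh_1(\mu)$ and $H(\pi W)\ge nh_2(\mu)$.
\item[(ii)] Let $W$ be a random word in $\D^n$ taking finitely many values. Let $\nu$ be the law of an infinite concatenation of independent copies of $W$, and put $\mu_W:=\frac1n\sum_{l=0}^{n-1}\nu\circ\sigma^{-l}$. Then $\mu_W\in\E^*$,
\[
H(W|\pi W)=nh_1(\mu_W),\qquad H(\pi W)=nh_2(\mu_W),
\]
and $\int\theta\,d\mu_W=\int A_n\theta\,d\nu$ for every $\theta$ as in Lemma \ref{distortion}(ii).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $H(W|\pi W)=H(W)-H(\pi W)$ and $H(\pi W)$ are subadditive in $n$. After division by $n$ they therefore converge to their infima. By the Kolmogorov--Sinai theorem the limits are $h_1(\mu)$ and $h_2(\mu)$.

(ii) Invariance, compact support and the formula for integrals are immediate. If $\sigma^{-1}B=B$, then $\mu_W(B)=\nu(B)\in\{0,1\}$, since $\nu$ is Bernoulli for $\sigma^n$. The systems $(\sigma^n,\nu)$ and $(\sigma^n,\nu\circ\sigma^{-l})$ are factors of each other, through $\sigma^l$ and $\sigma^{n-l}$, so both have entropy $H(W)$. As entropy is affine, $nh_{\mu_W}(\sigma)=h_{\mu_W}(\sigma^n)=H(W)$. The same reasoning on $\Sigma_v$ gives $nh_2(\mu_W)=H(\pi W)$, and we subtract.
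\end{proof}

\section{Proof of the upper bound}\label{upper}

Fix $m\in\N$ and put $s:=\sup_{\mu\in\E_m}D(\mu)$.

\begin{prop}\label{UB}
$\dimH J_\varphi(\alpha)\le s$.
\end{prop}

We may assume that $E_\varphi(\alpha)\ne\emptyset$ and $s<\infty$. Call $w\in\D^n$ \emph{good} if $A_n\varphi_k([w])\subseteq B_m(\alpha_k)$ for all $k\le m$. Since the potentials are tempered, all sufficiently long prefixes of a point of $E_\varphi(\alpha)$ are good. Since each $B_m(\alpha_k)$ is an interval, Lemma \ref{entropy}(ii) shows that $\mu_W\in\E_m$ whenever $W$ takes only good values. In particular $s\ge0$.

For $t\in\R$ and a word $u$ over $\A$, define
\[
Z_t(u):=\sum_{w\text{ good},\ \pi w=u}a_w^t\ \in[0,\infty].
\]

\subsection{Counting the Large Fibres}

\begin{lemma}\label{key}
Let $r,t\in\R$ with $r+t>s$. Then for all sufficiently large $n$,
\[
Y_n:=\sum_{u\in\A^n,\ Z_t(u)>1}b_u^r\le1 .
\]
\end{lemma}

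\begin{proof}
Suppose $Y_n>1$. For each $u$ occurring in the sum, choose a finite set $G_u$ of good words projecting to $u$ such that $z_u:=\sum_{w\in G_u}a_w^t>1$. Define a random word $W$ by
\[
\Prob(W=w):=\frac{b_u^r}{Y_n}\cdot\frac{a_w^t}{z_u}\qquad\text{for }w\in G_u .
\]
The first factor is the law of $\pi W$, and the second is the conditional law of $W$. Both denominators exceed $1$, so
\[
H(W|\pi W)\ge t\,\Ex(-\log a_W),\qquad H(\pi W)\ge r\,\Ex(-\log b_{\pi W}).
\]
As $\mu_W\in\E_m$, Lemma \ref{entropy}(ii) gives
\[
s\ge D(\mu_W)\ge t\,\frac{\Ex(-\log a_W)}{\int S_n\chi\,d\nu}+r\,\frac{\Ex(-\log b_{\pi W})}{\int S_n\psi\,d\nu}.
\]
By Lemma \ref{distortion}(i), both quotients tend to $1$ as $n\to\infty$, uniformly in the law of $W$. Since $r+t>s$, only finitely many $n$ can have $Y_n>1$.
\end{proof}

\subsection{Covering the Level Set}

\begin{proof}[Proof of Proposition \ref{UB}]
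Fix $\epsilon>0$. Let $\omega\in E_\varphi(\alpha)$ and $\tau:=\pi\omega$. For large $n$ we have $Z_{-\epsilon}(\tau|n)\ge a_{\omega|n}^{-\epsilon}>1$. On the other hand, (S) shows that $Z_t\le1$ whenever $t\ge1$. Hence there is $t\in\epsilon\Z$ such that
\begin{equation}\label{threshold}
\begin{aligned}
Z_t(\tau|n)&>1\quad\text{for all large }n,\\
Z_{t+\epsilon}(\tau|n)&\le1\quad\text{for infinitely many }n.
\end{aligned}
\end{equation}
Let $E_t$ be the set of $\omega\in E_\varphi(\alpha)$ satisfying \eqref{threshold}. As $\epsilon\Z$ is countable, it suffices to fix $t$ and show that $\dimH\Pi(E_t)\le s+4\epsilon$.

Put $r:=s-t+\epsilon$. By Lemma \ref{key} we may take $n_0\ge N$ so large that $Y_n\le1$ for all $n\ge n_0$. Let $\mathcal R$ be the set of pairs $(w,v)$ of words, over $\D$ and $\A$ respectively, such that
\begin{enumerate}
\item[(a)] $w$ is good, $|w|\ge n_0$, and $\pi w$ is a prefix of $v$;
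\item[(b)] $Z_{t+\epsilon}(\pi w)\le1<Z_t(v)$;
\item[(c)] $b_v\le a_w$ and $a_w^{r+2\epsilon}\le b_v^{r+\epsilon}$.
\end{enumerate}

We claim that the rectangles $f_w(I)\times g_v(I)$ with $(w,v)\in\mathcal R$ cover $\Pi(E_t)$. Let $\omega\in E_t$ and $\tau=\pi\omega$. By \eqref{dom}, for each $n$ there is $L=L(n)>n$ with
\[
b_{\tau|L}<a_{\omega|n}\le b_{\tau|(L-1)} .
\]
Since $\psi$ is bounded, Lemma \ref{distortion}(i) gives $\log b_{\tau|(L-1)}\sim\log b_{\tau|L}$, and so $\log a_{\omega|n}\sim\log b_{\tau|L}$. Thus, whatever the sign of $r$, the pair $(\omega|n,\tau|L)$ satisfies (c) for all large $n$. It also satisfies (a) for all large $n$, and by \eqref{threshold} it satisfies (b) for infinitely many $n$. Its rectangle contains $\Pi(\omega)$, which proves the claim.

In the maximum norm, the rectangle of $(w,v)\in\mathcal R$ has diameter $a_w\le\xi^{n_0}$. For fixed $v$, conditions (a) and (b) show that the words $w$ of any one length contribute at most $1$ to $\sum_{w:(w,v)\in\mathcal R}a_w^{t+\epsilon}$. This sum is therefore at most $|v|$. As $s+4\epsilon=(r+2\epsilon)+(t+\epsilon)$, we obtain
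\[
\sum_{(w,v)\in\mathcal R}a_w^{s+4\epsilon}
\le\sum_{|v|\ge n_0,\ Z_t(v)>1}|v|\,b_v^{r+\epsilon}
\le\sum_{L\ge n_0}L\,\xi^{\epsilon L}\,Y_L
\le\sum_{L\ge n_0}L\,\xi^{\epsilon L}.
\]
Letting $n_0\to\infty$ shows that $\Pi(E_t)$ has zero $(s+4\epsilon)$-dimensional Hausdorff measure.
\end{proof}

\section{Proof of the lower bound}\label{lower}

Put $\delta:=\lim_{m\to\infty}\sup_{\mu\in\M_m}D(\mu)$.

\begin{prop}\label{LB}
$\dimH J_\varphi(\alpha)\ge\delta$.
\end{prop}

The sets $\M_m$ decrease, so we may assume that none is empty. Choose $\mu_n\in\M_n$ with $D(\mu_n)\to\delta$. After passing to a subsequence,
\begin{equation}\label{limits}
D_1(\mu_n)\to\delta_1,\qquad D_2(\mu_n)\to\delta_2,\qquad\int\varphi_k\,d\mu_n\to\alpha_k\ \text{ for all }k,
\end{equation}
where $\delta_1,\delta_2\in[0,\infty]$ and $\delta_1+\delta_2=\delta$.

\subsection{A Random Concatenation}

We first slow the sequence down by repeating its terms. Choose finite sets $\F_1\subseteq\F_2\subseteq\cdots$ with $\mu_n(\F_n^\N)=1$. For $\theta\in\{\chi,\psi,\varphi_1,\varphi_2,\dots\}$, let $\|\theta\|_n$ be the supremum of $|\theta|$ over sequences whose first $q(\theta)$ letters lie in $\F_n$. This is finite by Lemma \ref{distortion}(ii). Put
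\begin{align*}
C_m&:=1+\log\#\F_m+\|\chi\|_m+\|\psi\|_m+\max_{k\le m}\|\varphi_k\|_m,\\
m(n)&:=\max\{m\le n:C_m\le C_1n^{1/4}\}.
\end{align*}
Then $m(n)$ is non-decreasing and tends to infinity. Replacing $(\mu_n,\F_n)$ by $(\mu_{m(n)},\F_{m(n)})$ preserves \eqref{limits} and ensures that, for each fixed $\theta$,
\begin{equation}\label{slow}
\log\#\F_n=O(n^{1/4}),\qquad\|\theta\|_n=O(n^{1/4}).
\end{equation}

Now take independent random sequences $\omega^{(n)}\in\F_n^\N$ with laws $\mu_n$, and set
\[
W_n:=\omega^{(n)}|n,\qquad\omega:=W_1W_2W_3\cdots,\qquad\tau:=\pi\omega .
\]
The $n$th block ends at time $T_n:=n(n+1)/2$. Let $\nu$ be the law of $\omega$, let $\bar\nu$ be the law of $\tau$, and let $\nu^\tau$ be the conditional law of $\omega$ given $\tau$. Explicitly, under $\nu^\tau$ the blocks are still independent, and each is conditioned on its own projection. Thus, writing $\bar\mu_l:=\mu_l\circ\pi^{-1}$,
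\begin{equation}\label{product}
\nu^\tau[\omega|T_n]=\prod_{l=1}^n\frac{\mu_l[W_l]}{\bar\mu_l[\pi W_l]},\qquad
\bar\nu[\tau|T_n]=\prod_{l=1}^n\bar\mu_l[\pi W_l].
\end{equation}

\subsection{Convergence Lemmas}

Kolmogorov's strong law \cite[Chapter IV, \S3]{Shi} states that if $X_n$ are independent and square integrable, $0<c_n\uparrow\infty$ and $\sum_n\operatorname{Var}(X_n)/c_n^2<\infty$, then $\sum_{l\le n}(X_l-\Ex X_l)=o(c_n)$ almost surely. Taking $c_n=n^2$, we see that for independent $X_n$,
\begin{equation}\label{SLLN}
\Ex X_n^2=O(n^{5/2})\quad\Longrightarrow\quad\sum_{l\le n}X_l=\sum_{l\le n}\Ex X_l+o(n^2)\ \text{ almost surely.}
\end{equation}
By \eqref{slow} this applies to $X_n=S_n\theta(\omega^{(n)})$. So almost surely, for every $\theta\in\{\chi,\psi,\varphi_1,\varphi_2,\dots\}$,
\begin{equation}\label{sums}
\sum_{l\le n}S_l\theta(\omega^{(l)})=\Gamma_n(\theta)+o(n^2),\qquad\text{where }\ \Gamma_n(\theta):=\sum_{l\le n}l\int\theta\,d\mu_l .
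\end{equation}
We shall compare this with $S_{T_n}\theta(\omega)=\sum_{l\le n}S_l\theta(\sigma^{T_{l-1}}\omega)$, using the fact that $\sigma^{T_{l-1}}\omega$ and $\omega^{(l)}$ have the same first $l$ letters.

\begin{lemma}\label{level}
Almost surely $\omega\in E_\varphi(\alpha)$.
\end{lemma}

\begin{proof}
Fix $k$. As $\varphi_k$ is tempered, $S_l\varphi_k(\sigma^{T_{l-1}}\omega)=S_l\varphi_k(\omega^{(l)})+o(l)$. Hence \eqref{sums} gives
\[
A_{T_n}\varphi_k(\omega)=\Gamma_n(\varphi_k)/T_n+o(1).
\]
The quotient is the average of $\int\varphi_k\,d\mu_l$ over $l\le n$ with weights $l$. By \eqref{limits} it tends to $\alpha_k$, whether $\alpha_k$ is finite or infinite.

If $n\ge q(\varphi_k)$ and $T_n\le j<T_{n+1}$, the first $q(\varphi_k)$ letters of $\sigma^j\omega$ lie in $\F_{n+2}$. So for all such $j$,
\[
|S_j\varphi_k(\omega)-S_{T_n}\varphi_k(\omega)|\le n\|\varphi_k\|_{n+2}=o(T_n).
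\]
Since $T_{n+1}\sim T_n$, it follows that $A_j\varphi_k(\omega)\to\alpha_k$.
\end{proof}

\begin{lemma}\label{local}
Almost surely
\[
\liminf_{n\to\infty}\frac{\log\nu^\tau[\omega|T_n]}{\log a_{\omega|T_{n+1}}}\ge\delta_1,\qquad
\liminf_{n\to\infty}\frac{\log\bar\nu[\tau|T_n]}{\log b_{\tau|T_{n+1}}}\ge\delta_2 .
\]
\end{lemma}

\begin{proof}
We begin with the denominators. Lemma \ref{distortion}(i) gives $S_l\chi(\sigma^{T_{l-1}}\omega)\sim S_l\chi(\omega^{(l)})$, and these terms are at least $cl$ for $l\ge N$. Also $\Gamma_n(\chi)\ge cT_n$ and $\Gamma_{n+1}(\chi)-\Gamma_n(\chi)=O(n^{5/4})$. So by Lemma \ref{distortion}(i) and \eqref{sums},
\[
-\log a_{\omega|T_{n+1}}\sim S_{T_{n+1}}\chi(\omega)\sim\Gamma_{n+1}(\chi)\sim\Gamma_n(\chi).
\]
In the same way $-\log b_{\tau|T_{n+1}}\sim\Gamma_n(\psi)$.

For the numerators, note that every probability vector $(p_1,\dots,p_M)$ satisfies
\[
\sum_ip_i\log^2p_i\le4\log^2M+3 .
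\]
Indeed, the entries $p_i\ge M^{-2}$ contribute at most $4\log^2M$, and each other entry contributes at most $3\sqrt{p_i}\le3/M$. Taking $M=(\#\F_n)^n$ and using \eqref{slow}, we see that $-\log\mu_n[W_n]$ has second moment $O(n^{5/2})$. It is the sum of the two non-negative variables
\[
-\log\frac{\mu_n[W_n]}{\bar\mu_n[\pi W_n]}\qquad\text{and}\qquad-\log\bar\mu_n[\pi W_n],
\]
so \eqref{SLLN} applies to each of them. Their means are $H(W_n|\pi W_n)$ and $H(\pi W_n)$. By \eqref{product} and Lemma \ref{entropy}(i), almost surely
\begin{align*}
-\log\nu^\tau[\omega|T_n]&\ge\sum_{l\le n}l\,h_1(\mu_l)-o(n^2),\\
-\log\bar\nu[\tau|T_n]&\ge\sum_{l\le n}l\,h_2(\mu_l)-o(n^2).
\end{align*}
Finally, $\sum_{l\le n}l\,h_1(\mu_l)/\Gamma_n(\chi)$ is the average of $D_1(\mu_l)$ over $l\le n$ with weights $l\int\chi\,d\mu_l\ge cl$, so it tends to $\delta_1$. Likewise $\sum_{l\le n}l\,h_2(\mu_l)/\Gamma_n(\psi)\to\delta_2$.
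\end{proof}

\subsection{The Mass of a Square}

\begin{proof}[Proof of Proposition \ref{LB}]
Take any $t\in(0,\delta_1)$, or $t=0$ if $\delta_1=0$. Choose $r$ in the same way for $\delta_2$. By Lemmas \ref{level} and \ref{local}, if $C$ is large enough then the Borel set $K$ of those $\omega\in E_\varphi(\alpha)$ which satisfy, with $\tau=\pi\omega$,
\begin{equation}\label{frostman}
\nu^\tau[\omega|T_n]\le Ca_{\omega|T_{n+1}}^t\quad\text{and}\quad\bar\nu[\tau|T_n]\le Cb_{\tau|T_{n+1}}^r\qquad\text{for all }n\ge0
\end{equation}
has $\nu(K)>0$. Let $I_1\times I_2$ be a closed square of side $\rho\in(0,1)$, and put $K':=K\cap\Pi^{-1}(I_1\times I_2)$.

Fix $\tau$. For each $\omega\in K'$ with $\pi\omega=\tau$, choose $n\ge0$ such that $a_{\omega|T_{n+1}}\le\rho<a_{\omega|T_n}$, and record the word $w=\omega|T_n$. Then $\nu^\tau[w]\le C\rho^t$ by \eqref{frostman}, and the interval $f_w(I)$ meets $I_1$ and is longer than $I_1$. Discard every recorded word that has another recorded word as a prefix. By (S), the intervals of the remaining words have disjoint interiors. There are at most two of them, since the middle one of three would lie inside $I_1$. Hence $\nu^\tau(K')\le2C\rho^t$.

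The same argument, applied to the intervals $g_u(I)$ and $I_2$ with the second inequality in \eqref{frostman}, covers $\pi(K')$ by at most two cylinders, each of $\bar\nu$-measure at most $C\rho^r$. Integrating over these cylinders gives
\[
\nu(K')=\int\nu^\tau(K')\,d\bar\nu(\tau)\le4C^2\rho^{r+t}.
\]
So every cover of $J_\varphi(\alpha)\supseteq\Pi(K)$ by squares of sides $\rho_i\in(0,1)$ satisfies $\sum_i\rho_i^{r+t}\ge\nu(K)/(4C^2)>0$. Therefore $\dimH J_\varphi(\alpha)\ge r+t$, and we let $t\to\delta_1$ and $r\to\delta_2$.
\end{proof}

Since $\E_m\subseteq\M_m$, Propositions \ref{UB} and \ref{LB} give
\[
\dimH J_\varphi(\alpha)\le\lim_{m\to\infty}\sup_{\mu\in\E_m}D(\mu)\le\lim_{m\to\infty}\sup_{\mu\in\M_m}D(\mu)\le\dimH J_\varphi(\alpha),
\]
which proves Theorem \ref{main}.

\end{document}
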